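# How heavy can the N2HDM solution for the 95 GeV excesses be?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diphoton excess at the LHC and the $b\bar b$ excess at LEP near 95 GeV can be described by the two-Higgs-doublet model with a real singlet (N2HDM) of type II or IV. This was established by scans in which the heavy Higgs masses are restricted by hand. We show analytically that the second doublet cannot decouple if the light scalar has a larger normalized coupling to top quarks than to bottom quarks. At tree level, unitarity and vacuum stability give an upper mass bound for every singlet vacuum expectation value (vev), and its leading coefficient is optimal. For the present central signal strengths and any $\tan\beta\ge1.5$ we find $M_{H^\pm}\le17$ TeV. This falls to 4.4 TeV if the $gg\to h_{125}\to ZZ^*$ rate is at least 90% of its Standard Model value, and to 3.0 TeV if it is at least 100%. An explicit solution of the last kind has $M_{H^\pm}=2.25$ TeV.

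## 1 Introduction

The Higgs boson found in 2012 continues to behave as the Standard Model (SM) predicts. ATLAS now measures an inclusive signal strength of $0.990^{+0.053}_{-0.051}$ [1]. A lighter scalar with reduced couplings nevertheless remains possible.

Two searches hint at such a state. LEP saw a $2.3\sigma$ local excess in $e^+e^-\to Z(\phi\to b\bar b)$ [2]. The CMS and ATLAS diphoton results combine to $3.1\sigma$ (local) at 95.4 GeV [3]. The signal strengths are
$$\mu_{bb}=0.117\pm0.057,\qquad \mu_{\gamma\gamma}=0.24^{+0.09}_{-0.08}. \tag{1}$$

Biekötter, Chakraborti and Heinemeyer showed that the N2HDM of types II and IV fits both excesses, using the earlier value $\mu_{\gamma\gamma}=0.6\pm0.2$ [4,5]. Later studies include models with a complex singlet [3,6] and analytic work on the NMSSM [7]. The scans in Refs. [3–5] stop at heavy masses of 1 TeV. A scan over a fixed window cannot decide whether the heavy states may be moved out of reach altogether.

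Upper mass bounds are known in related settings. Without a light singlet, a deviation in the $h_{125}VV$ coupling bounds the second Higgs mass [8]. That argument does not apply here, because the 95 GeV state itself accounts for the deviation. In the two-doublet model the masses are also bounded if the potential has two minima [9]. We are not aware of an analytic upper bound on the heavy N2HDM masses derived from the excesses.

Here we derive such bounds. We use three established tools: coupling sum rules [10], copositivity of the quartic couplings [11], and the comparison of potential depths, which was studied for the N2HDM in Refs. [12,13]. That a suppressed $b\bar b$ coupling of a light singlet raises its diphoton rate and tends to lower the $h_{125}$ rates was observed in Ref. [14]. All our numbers are evaluated directly from the displayed formulas, and no scan is used.

## 2 The N2HDM, constraints and the experimental excesses

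### 2.1 The N2HDM

The potential is [12]
$$\begin{aligned}U={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+{\rm h.c.})+\tfrac{\lambda_1}2|\Phi_1|^4+\tfrac{\lambda_2}2|\Phi_2|^4\\&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\tfrac{\lambda_5}2[(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}]\\&+\tfrac12m_S^2\Phi_S^2+\tfrac{\lambda_6}8\Phi_S^4+\tfrac12(\lambda_7|\Phi_1|^2+\lambda_8|\Phi_2|^2)\Phi_S^2 .\end{aligned}\tag{2}$$
We write $s=\sin\beta$, $c=\cos\beta$ and $\lambda_{345}=\lambda_3+\lambda_4+\lambda_5$. The vevs are $v_1=vc$, $v_2=vs$ and $v_3=v_S$, all positive, with $v=246.22$ GeV. In terms of $M^2=m_{12}^2/(sc)$,
$$m_A^2=M^2-\lambda_5v^2,\qquad M_{H^\pm}^2=M^2-\tfrac12(\lambda_4+\lambda_5)v^2. \tag{3}$$

Consider real neutral fields $\Phi_{1,2}^0=\phi_{1,2}/\sqrt2$ and $\Phi_S=\phi_3$, and set $y_i=\phi_i^2-v_i^2$. The stationarity conditions turn Eq. (2) into
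$$8(U-U_{\rm vac})=y^T\Lambda y+4M^2(s\phi_1-c\phi_2)^2,\qquad \Lambda=\begin{pmatrix}\lambda_1&\lambda_{345}&\lambda_7\\ \lambda_{345}&\lambda_2&\lambda_8\\ \lambda_7&\lambda_8&\lambda_6\end{pmatrix}. \tag{4}$$
The CP-even mass matrix is therefore
$$\mathcal M^2=K+M^2nn^T,\qquad K_{ij}=v_i\Lambda_{ij}v_j,\qquad n=(-s,c,0)^T. \tag{5}$$
We write its orthonormal eigenvectors as
$$r_i=(c\,b_i,\ s\,t_i,\ \sigma_i)^T,\qquad V_i=c^2b_i+s^2t_i. \tag{6}$$
In types II and IV, $b_i$, $t_i$ and $V_i$ are the SM-normalized couplings of $h_i$ to bottom quarks, top quarks and vector bosons. The entry $\sigma_i$ is the singlet component.

We take $m\equiv m_{h_1}=95.4$ GeV and $m_{h_2}=125.09$ GeV $<m_{h_3}$. For $h_1$ we drop the index, fix its overall sign by $t>0$, and define
$$\Delta=t-b.$$
The first two rows of $\mathcal M^2r_1=m^2r_1$ read
$$M^2s^2\Delta=v^2(\lambda_1c^2b+\lambda_{345}s^2t)+\lambda_7vv_S\sigma-m^2b, \tag{7}$$
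$$M^2c^2\Delta=m^2t-v^2(\lambda_{345}c^2b+\lambda_2s^2t)-\lambda_8vv_S\sigma. \tag{8}$$

### 2.2 Constraints

We impose the three kinds of tree-level constraint used in Refs. [3–5].

- **Boundedness from below.** This requires $\lambda_{1,2,6}>0$ and $w^TKw\ge0$ whenever the entries of $w$ are all nonnegative or all nonpositive. In particular, $\lambda_7\ge-\sqrt{\lambda_1\lambda_6}$.

- **Global minimum.** We require $U\ge U_{\rm vac}$ for all field values.

- **Perturbative unitarity.** The eigenvalues of the $2\to2$ scattering matrix must not exceed $8\pi$ in modulus. They include $\lambda_3-\lambda_4$, $\lambda_3+2\lambda_4\pm3\lambda_5$ and the eigenvalues of
$$\mathcal A=\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4&\lambda_7\\2\lambda_3+\lambda_4&3\lambda_2&\lambda_8\\ \lambda_7&\lambda_8&\frac32\lambda_6\end{pmatrix}. \tag{9}$$
The latter are half the roots of the cubic (3.37) of Ref. [12]. This normalization reproduces the standard two-doublet limit.

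Define $L^2=8\pi v^2/3=(712.7\ {\rm GeV})^2$. We use the identities
$$3\lambda_{345}=(2\lambda_3+\lambda_4)+(\lambda_3+2\lambda_4+3\lambda_5),\qquad 3(\lambda_4+\lambda_5)=(\lambda_3+2\lambda_4+3\lambda_5)-(\lambda_3-\lambda_4).$$
Together with $\|\mathcal A\|\le8\pi$ they give
$$\lambda_{1,2}v^2,\ |\lambda_5|v^2\le L^2,\qquad |\lambda_{345}|v^2,\ |\lambda_4+\lambda_5|v^2\le2L^2,\qquad|\lambda_7|\le8\pi. \tag{10}$$
Thus $m_A^2$ and $M_{H^\pm}^2$ differ from $M^2$ by at most $L^2$, and it suffices to bound $M$.

Let $Q(p_1,p_2)=\lambda_1p_1^2+\lambda_2p_2^2+2\lambda_{345}p_1p_2$. The first identity also gives $3Q\le8\pi(p_1^2+p_2^2)+16\pi|p_1p_2|$, that is,
$$v^2Q(p_1,p_2)\le L^2(|p_1|+|p_2|)^2. \tag{11}$$

### 2.3 Experimental excesses

As in Refs. [4,5], we use the narrow-width approximation and scale gluon fusion with the top coupling. We scale the partial widths with the squared couplings:
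$$\mu_{bb}=\frac{V^2b^2}{\Gamma_1},\qquad\mu_{\gamma\gamma}=\frac{t^2c_\gamma^2}{\Gamma_1},\qquad\mu_{125}=\frac{t_2^2V_2^2}{\Gamma_2},\qquad\Gamma_i=B_bb_i^2+B_tt_i^2+B_VV_i^2. \tag{12}$$
Here $\mu_{125}$ refers to $gg\to h_2\to ZZ^*$. The weights $(B_b,B_t,B_V)$ are rounded sums of SM branching ratios [15]:

| | $h_1$ | $h_2$ |
|---|---|---|
| type II | (0.88, 0.11, 0.01) | (0.645, 0.111, 0.244) |
| type IV | (0.80, 0.19, 0.01) | (0.582, 0.174, 0.244) |

The $W$ and top loops contribute $-7.63$ and $1.81$ to the SM diphoton amplitude at 95.4 GeV. A term $g\,h_1H^+H^-$ in $U$ adds $vg/(6M_{H^\pm}^2)$ for a heavy $H^\pm$. Hence
$$c_\gamma=1.31V-0.31t-0.029\,vg/M_{H^\pm}^2.$$
From Eq. (2),
$$g=v\left[s^2c^2(\lambda_1b+\lambda_2t)+\lambda_3(s^4t+c^4b)-s^2c^2(\lambda_4+\lambda_5)(b+t)\right]+v_S\sigma(s^2\lambda_7+c^2\lambda_8).$$
Eliminating $\lambda_{7,8}$ with Eqs. (7) and (8) gives
$$vg=[m^2-(\lambda_4+\lambda_5)v^2]V+(M^2-m^2)(s^2-c^2)\Delta. \tag{13}$$

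Whenever we translate rates into couplings, we assume
$$\tan\beta\ge1.5,\qquad M_{H^\pm}\ge1\ {\rm TeV},\qquad\mu_{\gamma\gamma}\ge0.11,\qquad q\equiv1.03\sqrt{\mu_{bb}/\mu_{\gamma\gamma}}<1. \tag{14}$$
The first condition is the flavor cut of Ref. [3]. The second loses nothing, since all our limits on $M_{H^\pm}$ lie above 1 TeV.

Under these conditions $c^2\le4/13$ and $0<M^2-m^2<1.51M_{H^\pm}^2$. Using $t-V=c^2\Delta$ and Eqs. (10) and (13), we obtain
$$c_\gamma=(1+\delta)(V-k\Delta),\qquad|\delta|\le0.03,\qquad0\le k\le0.116. \tag{15}$$

Two coupling patterns can now be excluded.

*Suppose $b>t$.* Then $V>t$, so $0<V+k(b-t)\le Vb/t$. This gives $\mu_{\gamma\gamma}\le1.03^2\mu_{bb}$, contrary to $q<1$.

*Suppose $b\le t$ and $V-k\Delta<0$.* Since $V-k\Delta=(s^2-k)t+(c^2+k)b$, we have $b<0$ and $t<0.74|b|$.

- If $V\ge0$, then $|V-k\Delta|\le1.74k|b|$, and $t\le1/s$.
- If $V<0$, then $|V-k\Delta|\le(c^2+k)|b|$, and $c^2b^2+s^2t^2\le1$ implies $t<\cot\beta$.

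In both cases $t|V-k\Delta|\le0.283|b|$. Therefore $\mu_{\gamma\gamma}\le(1.03\times0.283)^2/0.80<0.11$, again a contradiction.

It follows that $b\le t$, $V\le t$ and $0<c_\gamma\le1.03V$. The ratio of the two rates gives $|b|/t=(c_\gamma/V)\sqrt{\mu_{bb}/\mu_{\gamma\gamma}}$. Also, $B_bb^2+B_tt^2\le\Gamma_1$ is equivalent to $B_b\mu_{bb}/V^2+B_t\mu_{\gamma\gamma}/c_\gamma^2\le1$. Hence
$$|b|\le q\,t,\qquad t^2\ge V^2\ge x_0\equiv0.88\,\mu_{bb}+\frac{0.11\,\mu_{\gamma\gamma}}{1.03^2}. \tag{16}$$
For $q<1$ the type IV weights give a larger $x_0$, so Eq. (16) holds in both types.

## 3 Results

The inequalities (18), (19) and (23) below assume $t>|b|$ and the constraints of Sect. 2.2. They do not rely on Eq. (12) or (14). We take $M^2>0$, since otherwise $m_A,M_{H^\pm}\le L$.

### 3.1 Bounds from boundedness from below

Scattering amplitudes alone leave $\lambda_7v_S$ in Eq. (7) unrestricted, because $v_S$ can be large. The positivity condition on $K$, however, does not contain $v_S$ once the masses and mixings are fixed. We apply it to vectors obtained by changing the doublet components of $r_1$.

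Let $w=r_1-d$ with $d=(c\xi,s\zeta,0)^T$. From $\mathcal M^2r_1=m^2r_1$ and Eq. (5),
$$w^TKw=m^2(1-2r_1\!\cdot d)+d^TKd-M^2\left[(n\cdot w)^2-(n\cdot d)^2\right].$$
Since $n\cdot r_1=sc\Delta$ and $n\cdot d=sc(\zeta-\xi)$, this is
$$w^TKw=m^2(1-2c^2b\xi-2s^2t\zeta)+v^2Q(c^2\xi,s^2\zeta)-M^2s^2c^2\Delta(\Delta+2\xi-2\zeta). \tag{17}$$

**For $\sigma\ge0$**, choose $\xi=b$ and $\zeta=0$. Then $w=(0,st,\sigma)^T$ is nonnegative, so $w^TKw\ge0$. With Eq. (11),
$$\boxed{M^2s^2c^2\,(t^2-b^2)\le m^2+L^2c^4b^2.} \tag{18}$$

**For $\sigma\le0$**, choose $\xi=t+t/c^2$ and $\zeta=t$. Then $w=(c(b-\xi),0,\sigma)^T$ is nonpositive, and $c^2\xi+s^2\zeta=2t$. With Eq. (11) and $b\ge-t$,
$$\boxed{M^2s^2\Delta\,(2t+c^2\Delta)\le4L^2t^2+m^2(1+4c^2t^2).} \tag{19}$$

Neither bound uses the global-minimum condition, so both also apply to metastable vacua. Inserting Eq. (16) gives
$$\begin{aligned}\sigma\ge0:&\quad M^2\le\frac{M_+^2}{s^2c^2}+\frac{q^2L^2\cot^2\beta}{1-q^2},&M_+^2&=\frac{m^2}{x_0(1-q^2)},\\ \sigma\le0:&\quad M^2\le\frac{M_-^2}{s^2},&M_-^2&=\frac{2L^2+m^2\left(1+\frac1{2x_0}\right)}{1-q}.\end{aligned}\tag{20}$$
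Only one route to large masses remains open: $\sigma>0$ with large $\tan\beta$.

### 3.2 A bound for all $\tan\beta$

The global-minimum condition closes this route. In Eq. (4) take $\phi_2=v_2$, $\phi_3=0$ and $\phi_1\ge v_1$. Then $(s\phi_1-c\phi_2)^2=s^2(\phi_1-v_1)^2\le s^2y_1$, so
$$0\le\lambda_1y_1^2-2\lambda_7v_S^2y_1+\lambda_6v_S^4+4M^2s^2y_1\qquad\text{for all }y_1\ge0.$$
At $y_1=v_S^2\sqrt{\lambda_6/\lambda_1}$ this becomes $p\,v_S^2\le2M^2s^2$, where $p=\lambda_7-\sqrt{\lambda_1\lambda_6}\le8\pi$. If $p>0$, it follows that $p^2v_S^2\le16\pi M^2s^2$. Together with $\lambda_7\ge-\sqrt{\lambda_1\lambda_6}$, this gives in every case
$$|\lambda_7|v_S\le\sqrt{\lambda_1\lambda_6}\,v_S+4\sqrt\pi\,Ms. \tag{21}$$

Next put $\xi=b$ and $\zeta=t$ in Eq. (17), so that $w=(0,0,\sigma)^T$. With Eq. (11),
$$\lambda_6v_S^2\sigma^2\le m^2+L^2t^2+M^2s^2c^2\Delta^2\le(m+Lt+Msc\Delta)^2. \tag{22}$$

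Let $E$ be any positive number with $E\ge4\sqrt\pi\,v|\sigma|$. Substituting Eqs. (10), (21) and (22) into Eq. (7) yields
$$(Ms)^2\Delta\le(3L^2+m^2)t+Lm+(Lc\Delta+E)\,Ms.$$
For positive $a_0$ and $a_1$, the inequality $z^2\le a_1z+a_0$ implies $z\le a_1+a_0/a_1$. We conclude that
$$\boxed{M\sin\beta\le\frac E\Delta+L\cos\beta+\frac{(3L^2+m^2)t+Lm}{E}.} \tag{23}$$

Thus the second doublet cannot decouple at fixed $\Delta>0$. For small $\Delta$ the bound is $M\sin\beta\lesssim4\sqrt\pi\,v|\sigma|/\Delta$. The mass of $h_3$ is then bounded as well for a singlet-like $h_1$, by Eq. (22) and $m_{h_3}^2\le{\rm tr}\,\mathcal M^2\le M^2+L^2+\lambda_6v_S^2$.

### 3.3 Including the rate of the 125 GeV Higgs boson

Orthogonality gives $\sum_iV_ib_i=1$, and Eq. (5) gives $\sum_im_{h_i}^2V_ib_i=v^2(\lambda_1c^2+\lambda_{345}s^2)$. Define
$$D=V_3b_3=1-Vb-V_2b_2,$$
which is fixed by the couplings of the two light states. Since $Vb\le V^2\le1$,
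$$(m_{h_3}^2-m_{h_2}^2)D=v^2(\lambda_1c^2+\lambda_{345}s^2)-m_{h_2}^2+(m_{h_2}^2-m^2)Vb\le2L^2. \tag{24}$$

We now bound $D$ from below. Equation (20) already covers $\tan\beta\le6$, so let $\tan\beta\ge6$. Then Eq. (16) gives
$$\frac bV\le\frac q{s^2+c^2q}\le\rho_1\equiv\frac{37q}{36+q}.$$
For $h_2$ write $\rho=b_2/V_2$ and $\tau=t_2/V_2=1+(1-\rho)\cot^2\beta$. Orthogonality gives $V_2^2\le1-V^2\le1-x_0$.

If $\rho>1$, then $|\tau|\le\max(1,\rho/36)$, and Eq. (12) gives $\mu_{125}\le1-x_0$.

If $0\le\rho\le1$, then $1\le\tau\le\bar\tau\equiv1+(1-\rho)/36$. The rate increases with $\tau$ and is no larger in type IV than in type II. Hence
$$\mu_{125}\le F(\rho)\equiv\frac{(1-x_0)\,\bar\tau^2}{0.645\rho^2+0.111\bar\tau^2+0.244}.$$
The function $F$ is strictly decreasing on $[0,1]$.

Suppose that $\mu_{125}\ge\mu_0>1-x_0$, and choose $\rho_0\in[\rho_1,1)$ with $F(\rho_0)\le\mu_0$. Then $\rho\le\rho_0$, and
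$$D\ge1-\rho_1V^2-\rho_0(1-V^2)\ge D_0\equiv1-\rho_1x_0-\rho_0(1-x_0)>0.$$

The doublet block of $\mathcal M^2$ has trace $M^2+(\lambda_1c^2+\lambda_2s^2)v^2$. This cannot exceed the sum of the two largest eigenvalues, so $M^2\le m_{h_2}^2+m_{h_3}^2$. With Eq. (24), for $\tan\beta\ge6$,
$$\boxed{m_{h_3}^2\le m_{h_2}^2+\frac{2L^2}{D_0},\qquad m_A^2,\ M_{H^\pm}^2\le2m_{h_2}^2+L^2+\frac{2L^2}{D_0}.} \tag{25}$$

### 3.4 Numerical values

Table 1 collects the resulting limits. For $1.5\le\tan\beta\le6$ we use Eq. (20), whose maxima lie at the endpoints. For $\tan\beta\ge6$ we use Eq. (25), or Eq. (23) if no rate is assumed for $h_2$.

In Eq. (23) we set $E=4\sqrt\pi\,v\sqrt{1-x_0}$, which is allowed because $\sigma^2\le1-V^2$, and replace $\Delta$ by $(1-q)t$. For each column the right-hand side then decreases with $t$ on $\sqrt{x_0}\le t\le1/s$, so we evaluate it at $t=\sqrt{x_0}$.

| $(\mu_{\gamma\gamma},\mu_{bb})$ | (0.24, 0.117) | (0.16, 0.06) | (0.24, 0) | (0.6, 0.117) |
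|---|---|---|---|---|
| | central values | both $1\sigma$ low | no LEP signal | values of [4,5] |
| $q$ | 0.7192 | 0.6307 | 0 | 0.4548 |
| $x_0$ | 0.1278 | 0.0694 | 0.0249 | 0.1652 |
| $M_+$ | 0.384 | 0.467 | 0.605 | 0.264 |
| $M_-$ | 1.95 | 1.72 | 1.10 | 1.39 |
| $1.5\le\tan\beta\le6$ | **2.5** | 3.0 | 3.8 | 1.9 |
| all $\tan\beta\ge1.5$ | **17.0** | 18.0 | 11.5 | 7.9 |
| and $\mu_{125}\ge0.90$ | **4.4** (0.977) | – | – | 2.9 (0.945) |
| and $\mu_{125}\ge0.95$ | **3.5** (0.937) | 5.2 (0.985) | – | 2.6 (0.905) |
| and $\mu_{125}\ge1.00$ | **3.0** (0.900) | 3.8 (0.947) | 5.0 (0.982) | 2.4 (0.868) |

*Table 1. Masses are in TeV. The last five rows are upper limits on $M_{H^\pm}$ and $m_A$, rounded up, with the value of $\rho_0$ in brackets. A dash means $\mu_0\le1-x_0$. The limits hold for the stated rates and are not confidence intervals.*

As an example, the central values with $\mu_0=1$ give $\rho_1=0.7247$, $F(0.900)=0.999$ and $D_0=0.1224$. Equation (25) then gives $M_{H^\pm}\le2.98$ TeV.

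### 3.5 Explicit solutions

To see how close the bounds are to the true maxima, we first need a sufficient condition for a global minimum. Take $\lambda_4=\lambda_5=0$, $\lambda_1>0$, $\lambda_{3,7}\ge0$ and $M^2>0$. At fixed $|\Phi_1|$ and $|\Phi_2|$ the potential is lowest for aligned doublets, so it suffices to study Eq. (4).

Set $\ell=\lambda_3y_2+\lambda_7y_3$ and $u=\ell/(2M^2s^2)$. Since $y_i\ge-v_i^2$,
$$u\ge-u_0,\qquad u_0=\frac{\lambda_3v_2^2+\lambda_7v_S^2}{2M^2s^2}.$$
Assume $u_0<1$ and drop the nonnegative term $\lambda_1y_1^2$. The remaining dependence on $\phi_1$ is $4M^2s^2[u(\phi_1^2-v_1^2)+(\phi_1-\phi_2\cot\beta)^2]$. Minimizing this quadratic gives
$$8(U-U_{\rm vac})\ge P_\theta\equiv\lambda_2y_2^2+2\lambda_8y_2y_3+\lambda_6y_3^2+2\theta\cot^2\!\beta\;\ell\left(y_2-\frac{v^2\ell}{2M^2}\right), \tag{26}$$
where $\theta=1/(1+u)$ lies between $0$ and $1/(1-u_0)$.

For fixed $\theta$, $P_\theta$ is a quadratic form in $(y_2,y_3)$, and its coefficients are affine in $\theta$. If it is positive definite at $\theta=0$ and at some $\theta\ge1/(1-u_0)$, the potential is therefore bounded from below and the vacuum is a global minimum.

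**A solution at 2.25 TeV.** Choose $\tan\beta=20$, $M=2250$ GeV, $v_S=4v$ and
$$(\lambda_1,\lambda_2,\lambda_3,\lambda_6,\lambda_7,\lambda_8)=(0.1,\ 0.1914,\ 11.5,\ 0.01033,\ 1.4,\ -0.01217).$$
Here $u_0=0.203$. Both $P_0$ and $P_{1.26}=0.259y_2^2-0.0167y_2y_3+0.0103y_3^2$ are positive definite, so the vacuum is global.

The absolute row sums of $\mathcal A$ are at most $24.7<8\pi$. For $\lambda_4=\lambda_5=0$ the other scattering eigenvalues are $\lambda_{1,2,3,7,8}$ [12]. Unitarity therefore holds.

The mass matrix is
$$\mathcal M^2=\begin{pmatrix}5\,049\,890&-217\,722&16\,954\\-217\,722&24\,199.2&-2\,947.5\\16\,954&-2\,947.5&10\,020.0\end{pmatrix}{\rm GeV}^2.$$
The heavy masses are $m_{h_3}=2249$ GeV and $m_A=M_{H^\pm}=2250$ GeV. The light eigenstates, which can be checked by substitution, are:

| | mass [GeV] | $b_i$ | $t_i$ | $V_i$ | $\sigma_i$ |
|---|---|---|---|---|---|
| $h_1$ | 95.4 | 0.2508 | 0.3630 | 0.3627 | 0.9319 |
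| $h_2$ | 125.1 | 0.8307 | 0.9321 | 0.9319 | −0.3627 |

In type II, Eqs. (12) and (13) give
$$\mu_{\gamma\gamma}=0.239,\qquad\mu_{bb}=0.116,\qquad\mu_{125}=1.001.$$
In type IV the values are $0.222$, $0.108$ and $0.987$. The limit of 3.0 TeV is thus within a factor of about $4/3$ of the true maximum under the same assumptions.

This point has not been subjected to a global fit of collider data. Its $h_2\to b\bar b$ rate is $0.80$ of the SM value, and its large $\lambda_3$ suggests sizable loop corrections.

**Optimality of Eq. (23).** Now take $\lambda_3=\lambda_4=\lambda_5=0$ and let $\tan\beta\to\infty$. The light states are then the eigenstates of the lower $2\times2$ block of $K$. For any $v_S$ we can choose $\lambda_{2,6,8}$ so that this block has eigenvalues $m^2$ and $m_{h_2}^2$, with lighter eigenvector $(t,\sigma)$ and $\sigma>0$.

Then $P_0$ is positive definite, and the last term of Eq. (26) tends to zero. The vacuum is therefore global for sufficiently large $\tan\beta$, provided $u_0<1$. Equation (7) fixes $v_S$ through $\lambda_7vv_S\sigma=M^2\Delta+m^2b$, so
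$$u_0=\frac{(M\Delta+m^2b/M)^2}{2\lambda_7v^2\sigma^2}.$$

Fix $\lambda_7<8\pi$ and $0<\eta<1$, and set $M=\eta\sqrt{2\lambda_7}\,v\sigma/\Delta$. As $\Delta\to0$ we have $u_0\to\eta^2$, $v_S\to\infty$ and $\lambda_{6,8}\to0$. Unitarity then holds for sufficiently small $\lambda_1$.

Letting $\eta\to1$ and $\lambda_7\to8\pi$ shows that the coefficient $4\sqrt\pi\,v|\sigma|$ of $1/\Delta$ cannot be lowered under the constraints of Sect. 2.2. This limit concerns the scalar sector only. Requiring a perturbative bottom Yukawa coupling would cap $\tan\beta$.

## 4 Future searches

### 4.1 Indirect searches

The scans of Refs. [4,5] predicted a reduced $h_{125}VV$ coupling, with a singlet admixture of at least 10% imposed on $h_2$. In the heavy regime (14), Eq. (16) gives $|V_2|\le\sqrt{1-x_0}$ without such a cut. This means $|V_2|\le0.934$ for the central values, and $|V_2|\le0.988$ if the diphoton signal is real but the LEP excess is a fluctuation.

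It is also important to establish whether $\mu_{\gamma\gamma}$ exceeds $\mu_{bb}$. Setting $\Delta=0$ in the last construction of Sect. 3.5 allows arbitrarily large $M$, with $\mu_{\gamma\gamma}=\mu_{bb}=1-\mu_{125}$ in the limit. A condition such as $q<1$ is therefore necessary. Equation (1) alone still permits $\mu_{\gamma\gamma}=\mu_{bb}\approx0.16$, but decoupling would then require $\mu_{125}\approx0.84$, well below the measured inclusive rate [1].

### 4.2 Direct searches

Excluding heavy Higgs bosons up to 1 TeV would not exhaust the solutions, as the point in Sect. 3.5 shows. The range to be covered is nevertheless finite. For the central values, $M_{H^\pm}>2.5$ TeV requires $\tan\beta>6$, so the heaviest solutions have enhanced bottom-associated production. If also $\mu_{125}\ge0.9$, excluding $H^\pm$ or $A$ up to 4.4 TeV would rule out both Yukawa types for all $\tan\beta\ge1.5$. This is a target for a future high-energy collider.

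The upper bounds also hold in the complex-singlet model of Ref. [3]. Its potential along real fields has the form (4). In $\mathcal A$ the singlet entries become $\sqrt2\lambda_7$, $\sqrt2\lambda_8$ and $2\lambda_6$, which preserves Eqs. (10) and (11). Invisible decays only increase $\Gamma_{1,2}$, which preserves the rate inequalities we used.

## 5 Supersymmetric realizations

In the NMSSM, cubic terms contribute to the singlet–doublet mixing, so Sects. 3.1 and 3.2 do not carry over. The identity in Eq. (24) uses only the doublet block. It holds at tree level with $\lambda_1v^2=M_Z^2$ and $\lambda_{345}v^2=\lambda^2v^2-M_Z^2$, where $\lambda$ is the singlet–doublet superpotential coupling. It is then a form of the known relation between $\lambda$ and doublet alignment [7,16]. Turning it into a mass limit would require including superpartner loops in the rates, which we have not done.

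## 6 Conclusions

We derived upper bounds on the heavy Higgs masses in the N2HDM interpretation of the 95 GeV excesses. Whenever the light scalar has $t>|b|$, tree-level unitarity and vacuum stability prevent the second doublet from decoupling. The leading term of the bound, $4\sqrt\pi\,v|\sigma|/(t-b)$, is optimal.

With the rate approximation (12) and $\tan\beta\ge1.5$, the central signal strengths imply $M_{H^\pm}\le17$ TeV. The limit becomes 4.4 TeV for $\mu_{125}\ge0.9$ and 3.0 TeV for $\mu_{125}\ge1$. An explicit solution with a proven global minimum reaches 2.25 TeV, more than twice the upper end of the range scanned in Refs. [3–5].
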